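\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{remark}[proposition]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calH}{{\mathcal H}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{The closest pair of singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every~$X$ we determine the closest pair among the singular moduli whose discriminants are at most~$X$ in absolute value. In particular, two distinct non-zero such numbers satisfy ${|x-y|>CX^{-2}}$ with ${C=81\sqrt3\,\Gamma(1/3)^{18}\pi^{-9}=237698.4\ldots}$, and both the exponent and the constant are best possible. This improves the bound $800X^{-4}$ of Bilu, Faye and Zhu. We solve the same problem for conjugate singular moduli, where the exponent is $-3/2$, and we find the optimal bound in terms of the two discriminants separately.
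\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The values of the modular function~$j$ at imaginary quadratic points are called \textsl{singular moduli}. Such a number~$x$ comes from an elliptic curve whose endomorphism ring is an imaginary quadratic order, and we write~$\Delta_x$ for the discriminant of this order. The conjugates of~$x$ over~$\Q$ are exactly the singular moduli of discriminant~$\Delta_x$; see~\cite{Co13}.

Diophantine arguments involving singular moduli often need to know that a non-zero singular modulus is not too small; see, for example, \cite{BMZ13,Ha15,BLP16}. Bilu, Faye and Zhu \cite[Theorem~1.1]{BFZ} extended such estimates to differences, proving that
\begin{equation}
\label{ebfz}
|x-y|\ge 800\max\{|\Delta_x|,|\Delta_y|\}^{-4}
\end{equation}
for distinct singular moduli $x,y$. They used this to solve the primitive element problem for ${x+\alpha y}$ with ${\alpha\in\Q}$, and Cai~\cite{Cai} used it to estimate the norm of ${x-y}$. A bound with the same exponent, one of the two points being fixed, was recently obtained for Shimura curves by Rodriguez~\cite{Ro26}. We know of no earlier improvement of~\eqref{ebfz}.

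In this article we obtain the optimal form of~\eqref{ebfz}. Set
$$
A=27\frac{\Gamma(1/3)^{18}}{\pi^9}=45745.08\ldots,\qquad C=3\sqrt3A=237698.4\ldots
$$

\begin{theorem}
\label{thmain}
Distinct singular moduli~$x$ and~$y$ satisfy
$$
|x-y|>C\max\{|\Delta_x|,|\Delta_y|\}^{-2},
$$
unless one of them is~$0$ and the other is one of the four numbers
$$
1728,\qquad -3375,\qquad \tfrac12(85995\sqrt5-191025),\qquad 632000-282880\sqrt5.
$$
With any larger constant in place of~$C$ there are infinitely many exceptions.
\end{theorem}

This follows from an exact result. For a primitive positive definite binary quadratic form $[a,b,c]$, let $j[a,b,c]$ be the value of~$j$ at its root ${(-b+i\sqrt{4ac-b^2})/2a}$. For ${a\ge1}$ and ${m\ge3}$ define
$$
s_{3a+1}=j[a,a-1,a],\qquad s_{3a+2}=j[a,a,a+1],\qquad t_m=j[m-1,m-2,m].
$$
The discriminant of~$s_n$ is ${(4-n^2)/3}$, and that of~$t_m$ is ${4-3m^2}$. The four numbers in Theorem~\ref{thmain} are $s_4,s_5,s_7,s_8$.

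\begin{theorem}
\label{thpair}
Let ${X\ge4}$, and let~$n$ be the largest integer prime to~$3$ with ${n^2\le 3X+4}$. Among the singular moduli of discriminant at most~$X$ in absolute value there is exactly one closest pair, namely
$$
\Pi(X)=\begin{cases}
\{0,1728\},&4\le X<15,\\
\{0,s_n\},&15\le X<84,\\
\{s_{n-3},s_n\},&X\ge84.
\end{cases}
$$
\end{theorem}

For the primitive element problem one only has to separate conjugate singular moduli. It is pointed out in \cite[Remark~5.2]{BFZ} that the method of that article gives nothing better than~\eqref{ebfz} in this case. We settle this case as well.

\begin{theorem}
\label{thconj}
Distinct singular moduli $x,y$ of the same discriminant~$\Delta$ satisfy
$$
|x-y|>2C(|\Delta|+4)^{-3/2},
$$
and with any larger constant in place of~$2C$ there are infinitely many exceptions. More precisely, let ${X\ge23}$ and let~$m$ be the largest integer with ${3m^2\le X+4}$. Then $\{t_m,\bar t_m\}$ is the only closest pair of conjugate singular moduli with ${|\Delta|\le X}$.
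\end{theorem}

These theorems explain the eight numerical bounds found by computer in \cite[Proposition~6.2]{BFZ}: they correspond to ${n=29,53,94,173}$ and to ${m=10,18,31,57}$.

Finally, for ${|\Delta_x|\ge|\Delta_y|}$ it is shown in \cite[Theorem~6.1]{BFZ} that
$$
|x-y|\ge\min\{800|\Delta_y|^{-4},\ 20000|\Delta_x|^{-1}|\Delta_y|^{-3},\ 700|\Delta_x|^{-3}\}.
$$
To state the optimal version, note that ${s_{10}=26125000-18473000\sqrt2}$, and set
$$
C_1=15(1728-s_7)=16427.5\ldots,\qquad C_2=32^{1/2}15^{3/2}(s_7-s_{10})=131443.7\ldots
$$

\begin{theorem}
\label{thtwo}
Let $x,y$ be distinct singular moduli with ${|\Delta_x|\ge|\Delta_y|}$. Then
$$
|x-y|\ge\begin{cases}
13824\,|\Delta_x|^{-3/2},&y=0,\\
C_1|\Delta_x|^{-1},&y=1728,\\
C_2|\Delta_x|^{-1/2}|\Delta_y|^{-3/2},&y\ne0,1728.
\end{cases}
$$
Equality holds for ${(x,y)=(1728,0)}$, $(s_7,1728)$ and $(s_{10},s_7)$, respectively.
\end{theorem}

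All the exponents here are best possible, see Remark~\ref{rsharp}.

Our starting point is the classical formula for the hyperbolic distance between two CM points, familiar from the work of Gross and Zagier~\cite{GZ85}. We carry it over to the $j$-line by integrating the hyperbolic metric, which avoids the loss caused by the inverse function theorem in~\cite{BFZ}. This shows that a close pair must lie near~$0$. There we attach to each singular modulus an Eisenstein integer, and prove that for a closest pair its norm is~$1$ or~$3$. These two norms give the families~$s_n$ and~$t_m$. Small discriminants are handled with a table of thirty values of~$j$.

\subsection{General conventions}

We write ${d_x=|\Delta_x|}$ and ${\omega=e^{2\pi i/3}}$. The upper half-plane~$\calH$ carries the metric $|d\tau|/\Im\tau$, and~$\calF$ is the standard fundamental domain. For ${x,y\in\C}$, let $\rho(x,y)$ be the smallest hyperbolic distance between a point of $j^{-1}(x)$ and a point of $j^{-1}(y)$. When a pair ${x\ne y}$ is under discussion, we abbreviate
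$$
\delta=|x-y|,\qquad \rho=\rho(x,y),
$$
and $[x,y]$ stands for the straight segment. Finally,
$$
\calD=\{z\in\C:|z-744|\le3000\}.
$$

\section{Estimates for the $j$-invariant and its inverse}

\subsection{A global estimate for the derivative}

The quantity ${|j'(\tau)|\Im\tau}$ depends only on ${z=j(\tau)}$; we call it $\lambda(z)$. Lifting to~$\calH$ a path~$\gamma$ from~$x$ to~$y$, we obtain
\begin{equation}
\label{epath}
\rho(x,y)\le\int_\gamma\frac{|dz|}{\lambda(z)}.
\end{equation}
Near the elliptic points, bounds of the following shape are mentioned in \cite[Remark~3.9]{BFZ}. We need one with a good constant.

\begin{proposition}
\label{plambda}
If ${\tau\in\calF}$ and ${j(\tau)\in\calD}$, then ${\Im\tau<1.28}$. For every ${z\in\C}$,
\begin{equation}
\label{elambda}
\lambda(z)\ge\min\bigl\{20000,\ 2.1|z|^{2/3}|z-1728|^{1/2}\bigr\},
\end{equation}
and for ${z\in\calD}$ the term $20000$ may be omitted.
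\end{proposition}

\begin{proof}
Write ${z=j(\tau)}$ with ${\tau\in\calF}$, and put ${v=\Im\tau}$, ${q=e^{2\pi i\tau}}$. The coefficients in ${j=q^{-1}+744+\sum_{n\ge1}c_nq^n}$ are positive, and ${j'(i)=0}$ means that ${\sum nc_ne^{-2\pi n}=e^{2\pi}}$. If ${v\ge1.28}$, then ${|q|^{-1}>3110}$ and
$$
\sum_{n\ge1} nc_n|q|^n\le e^{4\pi}|q|<93.
$$
Hence ${|z-744|>3017}$ and ${\lambda(z)>2\pi v\cdot3017>20000}$.

Now let ${\sqrt3/2\le v\le1.28}$. The identities
$$
j=E_4^3/\eta^{24},\qquad j-1728=E_6^2/\eta^{24},\qquad j'=-2\pi iE_4^2E_6/\eta^{24}
$$
give ${\lambda(z)=2\pi v|\eta(\tau)|^4|z|^{2/3}|z-1728|^{1/2}}$. We have
$$
2\pi v|\eta(\tau)|^4\ge2\pi ve^{-\pi v/3}\prod_{n\ge1}(1-e^{-2\pi nv})^4.
$$
The right-hand side is logarithmically concave in~$v$. Its values at the two ends of the interval are $2.159\ldots$ and $2.102\ldots$, so it exceeds $2.1$ throughout.
\end{proof}

\subsection{The elliptic point of order 3}

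For ${\tau\in\calH}$ set
$$
w(\tau)=\frac{\omega-\tau}{\tau-\bar\omega},\qquad W(\tau)=Cw(\tau)^3.
$$
The stabilizer of~$\omega$ multiplies~$w$ by cube roots of unity, so~$j$ is a holomorphic function of~$W$. Since ${j'''(\omega)/3!=-Ai}$ (see \cite[Section~3.2]{BFZ}), we have ${j=W+O(W^2)}$. Let ${W=T(z)}$ be the inverse function near ${z=0}$.

\begin{proposition}
\label{pT}
The function~$T$ has real Taylor coefficients and is holomorphic for ${|z|<1728}$. Every~$z$ in this disc equals $j(\tau)$ for some ${\tau\in\calH}$ with ${W(\tau)=T(z)}$. For ${|z|\le648}$ we have
\begin{equation}
\label{eT}
|T'(z)-1|\le\frac{|z|}{1300},\qquad |T(z)-z|\le\frac{|z|^2}{2600}.
\end{equation}
Conversely, if ${|W(\tau)|\le400}$, then ${|j(\tau)|<648}$ and ${T(j(\tau))=W(\tau)}$.
\end{proposition}

\begin{proof}
Put ${J=z/1728}$. It is classical \cite[Section~14.6]{HTF} that~$\tau$, as a multivalued function of~$J$, is a quotient of two independent solutions of the hypergeometric equation with parameters $(\frac1{12},\frac1{12};\frac23)$. Hence~$w$ is a fractional linear function of
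$$
\varphi(J)=J^{1/3}\,\frac{{}_2F_1(\frac5{12},\frac5{12};\frac43;J)}{F(J)},\qquad\text{where}\quad F(J)={}_2F_1\bigl(\tfrac1{12},\tfrac1{12};\tfrac23;J\bigr).
$$
Near ${J=0}$ the function~$w^3$ is single-valued, and it vanishes at~$0$. This forces $w/\varphi$ to be constant. Since ${T'(0)=1}$, we find ${T(z)=1728\varphi(J)^3}$.

The series~$F$ has positive coefficients, and Gauss's formula gives
$$
F(1)=\Gamma(2/3)\Gamma(1/2)/\Gamma(7/12)^2<1.028.
$$
Thus ${|F(J)-1|\le0.028|J|}$ in the unit disc, and~$T$ is holomorphic for ${|J|<1}$. The function $\tau(J)$ continues, with values in~$\calH$, along every path in ${0<|J|<1}$, and the identity ${W(\tau)=T(z)}$ persists.

The Wronskian formula reads ${\varphi'=\frac13J^{-2/3}P}$, where ${P=(1-J)^{-1/2}F^{-2}}$. Therefore
$$
T'(z)=P(J)\left(\int_0^1P(Jh^3)\,dh\right)^2.
$$
For ${|J|\le3/8}$, that is, for ${|z|\le648}$, convexity gives successively
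\begin{align*}
|P(J)-1|&\le(1-|J|)^{-1/2}(1-0.028|J|)^{-2}-1\le0.78|J|,\\
|T'(z)-1|&\le(1+0.78|J|)(1+0.195|J|)^2-1\le1.31|J|.
\end{align*}
This implies~\eqref{eT}. Finally, if ${|W(\tau)|\le400}$, then~\eqref{eT} and Rouché's theorem provide~$z$ with ${|z|<648}$ and ${T(z)=W(\tau)}$. As~$j$ depends only on~$W$, this~$z$ is $j(\tau)$.
\end{proof}

We will often use the following consequence of~\eqref{eT}:
\begin{equation}
\label{elip}
|T(x)-T(y)-(x-y)|\le\frac r{1300}|x-y|\qquad(|x|,|y|\le r\le648).
\end{equation}

\section{Separating $j$-values}

In this section~$x$ and~$y$ are arbitrary distinct complex numbers. We compare~$\delta$ with~$\rho$.

\begin{lemma}
\label{lout}
If ${x\notin\calD}$, then ${\delta\ge\min\{640,12000\rho\}}$ and ${\delta\ge\min\{1510,7000\rho\}}$.
\end{lemma}

\begin{proof}
We may assume that ${\delta\le1510}$. The point of $[x,y]$ at distance~$h$ from~$x$ is at distance at least ${2016-h}$ from both~$0$ and $1728$. By~\eqref{epath} and~\eqref{elambda},
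$$
\rho\le\int_0^\delta\frac{dh}{2.1(2016-h)^{7/6}}=\frac{20}7\bigl((2016-\delta)^{-1/6}-2016^{-1/6}\bigr).
$$
The right-hand side is convex in~$\delta$ and vanishes at~$0$. It is less than $0.053$ at ${\delta=640}$, and less than $0.21$ at ${\delta=1510}$. Both claims follow.
\end{proof}

For ${0\le r\le1728}$ set
$$
\ell(r)=2.1r^{2/3}(1728-r)^{1/2}.
$$
This function increases up to ${r=6912/7}$ and then decreases. We have ${\lambda(z)\ge\ell(|z|)}$ for ${|z|\le1728}$.

\begin{lemma}
\label{lloc}
Assume that ${\delta\le L\rho}$ with ${L\le2800}$. Then some ${z\in[x,y]}$ satisfies
$$
|z|\le(L/82)^{3/2}\qquad\text{or}\qquad|z-1728|\le(L/290)^2.
$$
\end{lemma}

\begin{proof}
By~\eqref{epath} there is ${z\in[x,y]}$ with ${\lambda(z)\le L}$. Since $\ell(200)$ and $\ell(1630)$ exceed $2800$, we have ${|z|<200}$ or ${|z|>1630}$. Now use~\eqref{elambda}, noting that ${2.1\cdot1528^{1/2}>82}$ and ${2.1\cdot1630^{2/3}>290}$.
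\end{proof}

\begin{lemma}
\label{lnear}
If ${|x-1728|\le e_1}$ and ${|y-1728|\le e_2}$, where ${e_1,e_2<1728}$, then
$$
\rho\le\frac{\delta^{1/2}}{2.1}\bigl((1728-e_1)^{-2/3}+(1728-e_2)^{-2/3}\bigr).
$$
\end{lemma}

\begin{proof}
Write ${x=1728+p_1^2}$ and ${y=1728+p_2^2}$, choosing the signs so that ${|p_1-p_2|\le|p_1+p_2|}$. Then ${|p_1-p_2|\le\delta^{1/2}}$. The path ${z=1728+p^2}$, ${p\in[p_1,p_2]}$, stays in~$\calD$, and along it
$$
\frac{|dz|}{\lambda(z)}\le\frac2{2.1}(1728-|p|^2)^{-2/3}|dp|.
$$
The function ${(1728-|p|^2)^{-2/3}}$ is convex, so its mean over $[p_1,p_2]$ does not exceed the mean of its values at the endpoints.
\end{proof}

\section{Separating CM points}

From now on~$x$ and~$y$ are singular moduli.

\begin{proposition}
\label{prho}
If ${x\ne y}$, then ${\rho>2(d_xd_y+4)^{-1/2}}$. If, moreover, ${d_x=d_y=d}$, then ${\rho>2(d+1)^{-1/2}}$.
\end{proposition}

\begin{proof}
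Choose preimages $\tau,\tau'$ of $x,y$ at distance~$\rho$. They are roots of primitive forms $[a,b,c]$ and $[a',b',c']$, and
$$
\cosh\rho=1+\frac{|\tau-\tau'|^2}{2\Im\tau\Im\tau'}=\frac N{\sqrt{d_xd_y}},\qquad N=2ac'+2a'c-bb'.
$$
We have ${N^2>d_xd_y}$ and ${N^2\equiv(bb')^2\equiv d_xd_y\bmod4}$. Hence ${N^2\ge d_xd_y+4}$, that is, ${\tanh^2\rho\ge4/(d_xd_y+4)}$.

If ${d_x=d_y=d}$, then ${N\equiv d\bmod2}$. So ${N\ge d+2}$, and
$$
\tanh^2(\rho/2)=\frac{N-d}{N+d}\ge\frac1{d+1}.
$$
It remains to use the inequality ${h>\tanh h}$ for ${h>0}$.
\end{proof}

Near~$\omega$ we can say much more. To a form $[a,b,c]$ with root~$\tau$ and discriminant~$-d$ we attach
$$
\nu=2a-b+2c\in\Z_{>0},\qquad \xi=-(a\omega^2+b\omega+c)\in\Z[\omega].
$$
A direct calculation shows that
\begin{equation}
\label{enuxi}
\nu^2-4|\xi|^2=3d,\qquad \xi\equiv\nu\bmod\sqrt{-3},
\end{equation}
and that ${w=w(\tau)}$ satisfies
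$$
\frac w{1+|w|^2}=\frac{(\omega-\tau)(\bar\tau-\omega)}{|\tau-\omega|^2+|\tau-\bar\omega|^2}=\frac\xi\nu.
$$
For ${r>2}$ let $u(r)$ be the root of ${u+u^{-1}=r}$ lying in $(0,1)$. It decreases with~$r$, and ${u(r)=(1+u(r)^2)/r>1/r}$. When ${\xi\ne0}$, we obtain
\begin{equation}
\label{eW}
W(\tau)=C\frac{\xi^3}{|\xi|^3}\,u\Bigl(\frac\nu{|\xi|}\Bigr)^3,\qquad |W(\tau)|=A(1-|w|^2)^3\frac{|\xi|^3}{d^{3/2}}.
\end{equation}
For the form defining~$s_n$ we have ${\nu=n}$ and ${\xi\in\{\omega,-1\}}$. For the form defining~$t_m$ we have ${\nu=3m}$ and ${\xi=\omega-1}$. The corresponding values of~$W$ are
\begin{equation}
\label{efam}
\pm Cu(n)^3\quad(n\equiv\pm1\bmod3)\qquad\text{and}\qquad iCu(m\sqrt3)^3.
\end{equation}

If ${0<|x|\le648}$, we choose~$\tau$ with ${j(\tau)=x}$ and ${W(\tau)=T(x)}$, as Proposition~\ref{pT} allows. We write $\nu_x,\xi_x$ for the numbers attached to the primitive form with root~$\tau$.

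\begin{proposition}
\label{pxi}
Assume that ${0<|x|\le648}$. Then ${\xi_x\ne0}$ and
$$
|x|\ge34000|\xi_x|^3d_x^{-3/2}.
$$
If ${|x|\le263}$, then $34000$ may be replaced by $40000$. Furthermore, if ${|\xi_x|^2=1}$, then ${x=s_{\nu_x}}$; and if ${|\xi_x|^2=3}$, then ${x\in\{t_m,\bar t_m\}}$ with ${m=\nu_x/3}$.
\end{proposition}

\begin{proof}
We have ${\xi_x\ne0}$ because ${\tau\ne\omega}$. By~\eqref{eT}, ${|T(x)|\le1.25|x|}$, whence ${|w|^2<0.0227}$. If ${|x|\le263}$, these improve to ${|T(x)|\le1.102|x|}$ and ${|w|^2<0.0115}$. The inequalities now follow from the second formula in~\eqref{eW}.

If ${|\xi_x|=1}$, then~\eqref{enuxi} shows that ${\nu_x\ge4}$ and ${\xi_x^3=\pm1\equiv\nu_x\bmod3}$. If ${|\xi_x|^2=3}$, then ${\xi_x^3=\pm3\sqrt{-3}}$ and ${\nu_x=3m}$. Here ${m\ge3}$, since ${m=2}$ would give ${d_x=8}$ and ${x=8000}$. We conclude by comparing~\eqref{eW} with~\eqref{efam}, because~$j$ is a power series in~$W$ with real coefficients.
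\end{proof}

\begin{corollary}
\label{cell}
We have
\begin{align*}
|x|&\ge\min\{263,\ 40000d_x^{-3/2}\}&&(x\ne0),\\
|x-1728|&\ge\min\{200,\ 20000d_x^{-1}\}&&(x\ne1728).
\end{align*}
\end{corollary}

\begin{proof}
The first bound is immediate. For the second, take ${y=1728}$ and assume that ${\delta\le200}$. Proposition~\ref{prho}, and Lemma~\ref{lnear} with ${e_1=200}$, ${e_2=0}$, give
$$
(d_x+1)^{-1/2}<\rho<0.0069\,\delta^{1/2}.
$$
Thus ${\delta>21000/(d_x+1)}$. This forces ${d_x>100}$, and then ${\delta>20000/d_x}$.
\end{proof}

\section{Some particular singular moduli}

\subsection{Small discriminants}

The singular moduli with ${d_x\le12}$ are
\begin{equation}
\label{erat}
0,\quad1728,\quad-3375,\quad8000,\quad-32768,\quad54000,
\end{equation}
with ${d_x=3,4,7,8,11,12}$, respectively. All others have ${d_x\ge15}$.

By Proposition~\ref{plambda}, a singular modulus in~$\calD$ comes from a reduced form $[a,b,c]$ with ${d=4ac-b^2<(2.56a)^2}$. Table~\ref{ta} lists all such primitive forms with ${d\le103}$ and ${b\ge0}$. Thus \textsl{every singular modulus ${x\in\calD}$ with ${d_x\le103}$ appears in the table, up to complex conjugation.}

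\begin{table}[ht]
\caption{Reduced forms with ${d\le103}$, ${d<(2.56a)^2}$ and ${b\ge0}$}
\label{ta}
{\footnotesize
$$
\setlength{\arraycolsep}{3pt}
\begin{array}{rcr|rcr|rcr}
d&\text{form}&j&d&\text{form}&j&d&\text{form}&j\\\hline
96&[4,4,7]&-1539&91&[5,3,5]&371&23&[2,1,3]&t_3\approx738+1764i\\
51&[3,3,5]&-1130&15&[2,1,2]&s_7\approx633&44&[3,2,4]&t_4\approx120+753i\\
20&[2,2,3]&s_8\approx-539&96&[5,2,5]&934&47&[3,1,4]&1468+995i\\
39&[3,3,4]&s_{11}\approx-190&35&[3,1,3]&1138&56&[3,2,5]&-562+2128i\\
64&[4,4,5]&s_{14}\approx-90&63&[4,1,4]&1373&71&[4,3,5]&t_5\approx30+380i\\
95&[5,5,6]&s_{17}\approx-49&99&[5,1,5]&1493&76&[4,2,5]&720+733i\\
3&[1,1,1]&0&4&[1,0,1]&1728&79&[4,1,5]&1634+612i\\
84&[5,4,5]&s_{16}\approx58&80&[4,0,5]&2061&87&[4,3,6]&-421+991i\\
55&[4,3,4]&s_{13}\approx108&48&[3,0,4]&2310&95&[4,1,6]&2303+1422i\\
32&[3,2,3]&s_{10}\approx233&24&[2,0,3]&3036&103&[4,3,7]&-1351+2002i
\end{array}
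$$}
\end{table}

Real and imaginary parts are given with error less than~$1$. To check them it suffices to sum the $q$-expansion up to~$q^5$: on~$\calF$ the remaining terms contribute at most ${j(i/2)e^{-6\pi(\sqrt3-1)}<0.3}$, as ${j(i/2)=287496}$. With the same accuracy,
\begin{equation}
\label{eextra}
t_6\approx10+218i,\quad j[2,1,4]\approx743+6253i,\quad j[2,1,5]\approx744+18197i.
\end{equation}
The exact values in the introduction give
$$
s_7=632.83\ldots,\qquad s_8=-538.90\ldots,\qquad s_{10}=232.86\ldots
$$

\subsection{The family $s_n$}

The roots of the forms defining~$s_n$ move monotonically towards~$\omega$ along the two sides of~$\calF$ that meet there. Hence
\begin{equation}
\label{emono}
s_5<s_8<s_{11}<\dots<0<\dots<s_{10}<s_7<s_4.
\end{equation}
Put ${g_n=|s_{n-3}-s_n|}$. We will use the function
$$
\psi(r)=-\frac d{dr}u(r)^3=\frac3{r^4}\cdot\frac{(1+u(r)^2)^4}{1-u(r)^2}.
$$
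Note that $r^4\psi(r)$ decreases to the limit~$3$.

\begin{proposition}
\label{ps}
As~$n$ runs over the integers ${n\ge17}$ prime to~$3$, the sequence~$g_n$ is strictly decreasing, ${g_n\sim9Cn^{-4}}$, and
$$
9C(n^2-4)^{-2}<g_n<3.55\cdot10^6n^{-4}.
$$
\end{proposition}

\begin{proof}
For ${k\ge14}$ we have ${Cu(k)^3\le1.016Ck^{-3}<88.1}$. By Proposition~\ref{pT}, the value $T(s_k)$ is given by~\eqref{efam}. Then~\eqref{eT} yields first ${|s_k|\le92}$, and next ${|s_k|\le251000k^{-3}}$. Hence~\eqref{elip} implies, for ${n\ge17}$, that
$$
\Bigl(1-\frac{1.2}n\Bigr)g_n\le G_n\le\Bigl(1+\frac{1.2}n\Bigr)g_n,
$$
where
$$
G_n=C\bigl(u(n-3)^3-u(n)^3\bigr)=C\int_0^3\psi(n-h)\,dh.
$$
For fixed ${h\in[0,3]}$, the quantity $n^4\psi(n-h)$ decreases to~$3$ as~$n$ grows, and it exceeds ${3(1+4h/n)}$. Therefore $n^4G_n$ decreases to~$9C$, and
$$
9C(1+6/n)<n^4G_n\le17^4G_{17}<3.27\cdot10^6.
$$
This gives the asymptotic formula and the upper bound. It also gives
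$$
g_n>9Cn^{-4}(1+4/n)>9C(n^2-4)^{-2}.
$$
Finally, for ${n'>n}$ we have
$$
\frac{g_{n'}}{g_n}\le\Bigl(\frac n{n+1}\Bigr)^4\frac{1+1.2/n}{1-1.2/n}<1.
$$
The proposition is proved.
\end{proof}

\subsection{The family $t_m$}

\begin{proposition}
\label{pt}
For ${m\ge3}$ we have
$$
Am^{-3}<\Im t_m<A(1+2m^{-2})m^{-3}.
$$
In particular, $\Im t_m$ is strictly decreasing.
\end{proposition}

\begin{proof}
For ${m\le6}$ see Table~\ref{ta} and~\eqref{eextra}. Let ${m\ge7}$ and ${u=u(m\sqrt3)}$. Then ${Cu^3=A(1+u^2)^3m^{-3}}$, so that
\begin{equation}
\label{ecu}
A(1+m^{-2})m^{-3}<Cu^3<A(1+1.03m^{-2})m^{-3}<137.
\end{equation}
By Proposition~\ref{pT} and~\eqref{efam}, we have ${T(t_m)=iCu^3}$. Then~\eqref{eT} yields first ${|t_m|\le146}$, and next ${|t_m|\le49500m^{-3}}$.

Write ${t_m=\alpha+\beta i}$. Since $T(t_m)$ is purely imaginary, ${|\alpha|\le|t_m|^2/2600}$. Taking imaginary parts in~\eqref{elip}, we get
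$$
|Cu^3-\Im T(\beta i)|\le\frac{|t_m|^3}{1300\cdot2600}.
$$
The even function ${\frac12(T'(z)+T'(-z))-1}$ vanishes at~$0$ and is bounded by $1/2$ for ${|z|\le648}$. By the Schwarz lemma it is bounded there by ${\frac12|z/648|^2}$. We integrate it from~$0$ to~$\beta i$. Since~$T$ has real coefficients, this gives
$$
|\Im T(\beta i)-\beta|\le\frac{|t_m|^3}{6\cdot648^2}.
$$
Altogether ${|\beta-Cu^3|\le7\cdot10^{-7}|t_m|^3<0.8Am^{-5}}$, and the result follows from~\eqref{ecu}.
\end{proof}

\section{Separating singular moduli}

\subsection{The closest pair}

\begin{proof}[Proof of Theorem~\ref{thpair}]
Let $\mu(X)$ be the distance between the two members of $\Pi(X)$. By Table~\ref{ta} and Proposition~\ref{ps}, it drops strictly each time $\Pi(X)$ changes. So it suffices to prove the following: \textsl{if ${x\ne y}$, ${X=\max\{d_x,d_y\}}$ and ${\delta\le\mu(X)}$, then ${\{x,y\}=\Pi(X)}$.}

For ${X\le12}$ this is clear from~\eqref{erat}. Let ${15\le X\le103}$. Then ${\mu(X)<\min\{640,17000/X\}}$, while ${12000\rho>23000/X}$ by Proposition~\ref{prho}. Lemma~\ref{lout} shows that ${x,y\in\calD}$, and the claim can be read off Table~\ref{ta}.

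Now let ${X\ge104}$, so that ${n\ge17}$ and ${\delta\le g_n}$. The maximality of~$n$ gives ${3X+4<(n+2)^2}$, whence ${X<7n^2/17}$. By Proposition~\ref{ps},
\begin{equation}
\label{edelta}
\delta<42.6,\qquad \delta<5060X^{-1},\qquad\delta<602000X^{-2}.
\end{equation}
The last two bounds imply ${\delta<55200X^{-3/2}}$. Since ${\rho>1.999/X}$, Lemma~\ref{lloc} applies with
$$
L=\min\{2532,\ 301200/X\}.
$$
In its second alternative, both~$x$ and~$y$ are within ${(L/290)^2+\delta<15000/X}$ of $1728$. By Corollary~\ref{cell} both are then equal to $1728$, which is absurd. So the first alternative holds, and
$$
|x|,|y|\le(L/82)^{3/2}+\delta<278000X^{-3/2}<263.
$$
If ${x\ne0}$, Proposition~\ref{pxi} gives ${|\xi_x|^3<7}$, so that ${|\xi_x|^2\in\{1,3\}}$. The same applies to~$y$. Therefore each of $x,y$ is one of the numbers
$$
0,\qquad s_k\quad(k\le n),\qquad t_m,\ \bar t_m\quad(3m^2\le X+4<n^2).
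$$
By~\eqref{eW}, the points $T(x)$ and $T(y)$ lie on the coordinate axes, and each is either~$0$ or of absolute value greater than $Cn^{-3}$. Moreover,~\eqref{elip} gives
\begin{equation}
\label{eclose}
|T(x)-T(y)|\le1.21\delta<52.
\end{equation}

Suppose that $T(x)$ and $T(y)$ do not lie on the same open half-axis. Then
$$
Cn^{-3}<\max\{|T(x)|,|T(y)|\}\le|T(x)-T(y)|<52,
$$
and ${|x|,|y|\le54}$ by~\eqref{eT}. Using~\eqref{elip} again, we find ${Cn^{-3}<1.05g_n}$. For ${n\ge17}$ this contradicts Proposition~\ref{ps}.

Suppose next that they lie on the same imaginary half-axis, and let~$m$ be the larger of the two indices. Then
$$
|T(x)-T(y)|\ge C\int_{(m-1)\sqrt3}^{m\sqrt3}\psi(r)\,dr>\frac{3\sqrt3C}{(X+4)^2}>\frac{10^6}{X^2},
$$
which contradicts~\eqref{edelta} and~\eqref{eclose}.

Hence they lie on the same real half-axis. This means that ${\{x,y\}=\{s_{k'},s_k\}}$ with ${k'<k}$ and ${k'\equiv k\bmod3}$. Since ${X=(k^2-4)/3}$, we have ${k=n}$. Now ${\delta\le g_n}$ and~\eqref{emono} force ${k'=n-3}$.
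\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Let ${X=\max\{d_x,d_y\}}$. For ${X\ge95}$, Proposition~\ref{ps} gives ${\mu(X)>CX^{-2}}$. The same holds for ${23\le X<95}$ by Table~\ref{ta}; the tightest case is ${32^2s_{10}>238000}$. Thus Theorem~\ref{thpair} settles the range ${X\ge23}$.

For ${X\le20}$, the singular moduli to consider are those in~\eqref{erat}, the numbers $s_7,s_8$, and
$$
-191657.8\ldots,\qquad287496,\qquad-884736,\qquad1264538.9\ldots
$$
Inspection gives exactly the four stated exceptions. The constant cannot be increased because ${g_n\sim C((n^2-4)/3)^{-2}}$.
\end{proof}

\subsection{The case of equal discriminants}

\begin{proof}[Proof of Theorem~\ref{thconj}]
Let ${d=d_x=d_y}$; then ${d\ge15}$. By \cite[Lemma~1]{BMZ13} we have ${\bigl||j(\tau)|-e^{2\pi\Im\tau}\bigr|\le2079}$ on~$\calF$. So, if~$x$ or~$y$ comes from the reduced form with ${a=1}$, then
$$
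\delta\ge e^{\pi\sqrt d}-e^{\pi\sqrt d/2}-4158>10^5,
$$
and we may discard this pair. In particular, we may assume that the class number is at least~$3$, and hence that ${d\ge23}$.

Let~$m$ be the largest integer with ${3m^2\le d+4}$. We will show that \textsl{${\delta\le2\Im t_m}$ implies ${\{x,y\}=\{t_m,\bar t_m\}}$}. Since ${Am^{-3}=C(3m^2)^{-3/2}}$, all assertions of the theorem then follow from Proposition~\ref{pt}.

For ${d\le43}$, the class number is at least~$3$ only when ${d=23,31,39}$. These cases are settled by Table~\ref{ta} and~\eqref{eextra}. For ${44\le d\le70}$ we have ${\delta<1508}$, and for ${71\le d\le103}$ we have ${\delta<762}$. In both ranges ${\delta<14000(d+1)^{-1/2}<7000\rho}$. So ${x,y\in\calD}$ by Lemma~\ref{lout}, and the claim can be read off Table~\ref{ta}.

Now let ${d\ge104}$. Then ${m\ge6}$ and ${\theta=7/(m+1)\le1}$. By the maximality of~$m$ and Propositions~\ref{prho} and~\ref{pt},
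$$
d\le147\theta^{-2}-5,\qquad\rho>0.1649\,\theta,\qquad\delta<448\,\theta^3.
$$
Apply Lemma~\ref{lloc} with ${L=2720\theta^2}$. In its second alternative, some ${z\in[x,y]}$ satisfies ${|z-1728|\le88}$. We then use Lemma~\ref{lnear} with ${e_1=88+|x-z|}$ and ${e_2=88+|y-z|}$. Since ${e_1+e_2\le88+536}$, convexity gives
$$
\rho\le\frac{(448\theta^3)^{1/2}}{2.1}\bigl(1640^{-2/3}+1192^{-2/3}\bigr)<0.163\,\theta,
$$
a contradiction. So the first alternative holds, and ${|x|,|y|\le640\theta^3}$.

Proposition~\ref{pxi} now gives ${|\xi_x|^3,|\xi_y|^3\le640\cdot147^{3/2}/34000<34}$. Hence the norms $|\xi_x|^2$ and $|\xi_y|^2$ belong to $\{1,3,4,7,9\}$. By~\eqref{enuxi}, we have ${\nu_x,\nu_y\ge18}$ and ${|\nu_x^2-\nu_y^2|\le32}$. Therefore
$$
\nu_x=\nu_y=:\nu,\qquad|\xi_x|=|\xi_y|,\qquad\xi_x\equiv\xi_y\bmod\sqrt{-3}.
$$
Also ${\xi_x^3\ne\xi_y^3}$, by~\eqref{eW} and because ${x\ne y}$. The cubes of the Eisenstein integers of norms $1$, $4$, $7$, $9$ are, respectively,
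$$
\pm1,\qquad\pm8,\qquad\pm10\pm9\sqrt{-3},\qquad\pm27.
$$
The congruence rules out the norms~$1$ and~$4$. For the norms~$7$ and~$9$ it leaves only pairs with ${|\xi_x^3-\xi_y^3|\ge18\sqrt3}$. Since ${\nu^2\le3d+36\le462\theta^{-2}}$, formula~\eqref{eW} would then give
$$
|T(x)-T(y)|>18\sqrt3\,C\nu^{-3}>740\,\theta^3,
$$
whereas ${|T(x)-T(y)|\le1.5\delta<672\,\theta^3}$ by~\eqref{elip}.

Thus the common norm is~$3$. Then ${d=3(\nu/3)^2-4}$, so ${\nu=3m}$, and ${\{x,y\}=\{t_m,\bar t_m\}}$ by Proposition~\ref{pxi}.
\end{proof}

\subsection{Discriminants of different sizes}

\begin{proof}[Proof of Theorem~\ref{thtwo}]
For ${d_x\le12}$ all three bounds are checked on~\eqref{erat}, so let ${d_x\ge15}$. Corollary~\ref{cell} settles the case ${y=0}$, and also the case ${y=1728}$ with ${d_x\ge83}$. If ${y=1728}$ and ${d_x<83}$, then either ${x\notin\calD}$ and ${\delta>2016}$, or the bound is checked in Table~\ref{ta}.

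It remains to treat ${d_y\ge7}$. We assume that ${\delta\le C_2d_x^{-1/2}d_y^{-3/2}}$ and show that ${(x,y)=(s_{10},s_7)}$. By Proposition~\ref{prho},
\begin{equation}
\label{eratio}
\frac\delta\rho<\frac{C_2}{2d_y}\Bigl(1+\frac4{d_xd_y}\Bigr)^{1/2}<\frac{67000}{d_y}.
\end{equation}

Suppose that ${d_y\le12}$. Then ${\delta<1900}$, and by~\eqref{erat} every ${z\in[x,y]}$ has ${|z|\ge1475}$ and ${|z-1728|\ge3200}$. So ${\lambda(z)>15000}$ on $[x,y]$, which contradicts~\eqref{epath} and~\eqref{eratio}.

Hence ${d_y\ge15}$. Then ${\delta<585}$ and ${\delta<4500\rho}$, so ${x,y\in\calD}$ by Lemma~\ref{lout}. If ${d_x\le103}$, we are done by Table~\ref{ta}: for every relevant pair other than $(s_{10},s_7)$ one has ${\delta d_x^{1/2}d_y^{3/2}>140000}$, the nearest competitor being ${(d_x,d_y)=(91,15)}$.

Finally, let ${d_x\ge104}$, so that ${\delta\le12890d_y^{-3/2}}$. There are three cases.

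If ${d_y\ge27}$, then Lemma~\ref{lloc} with ${L=67000/d_y}$ gives
$$
|y|\le36300d_y^{-3/2}<263\qquad\text{or}\qquad|y-1728|\le4500d_y^{-1}<200.
$$
Both contradict Corollary~\ref{cell}.

If ${d_y\in\{20,23,24\}}$, then ${\delta<145}$. By Table~\ref{ta}, every ${z\in[x,y]}$ has ${|z|\ge390}$ and ${|z-1728|\ge1160}$. So ${\lambda(z)>3800}$ on $[x,y]$, which contradicts~\eqref{epath} and~\eqref{eratio}.

If ${d_y=15}$, then ${y=s_7}$ and ${\delta<222}$. On the half of $[x,y]$ adjacent to~$y$ we have ${\lambda(z)\ge\ell(521)>4700}$, and on the other half ${\lambda(z)\ge\ell(410)>4200}$. Hence
$$
\rho\le\frac\delta2\Bigl(\frac1{4700}+\frac1{4200}\Bigr)<\frac\delta{4400}.
$$
But the first inequality in~\eqref{eratio} gives ${\delta/\rho<4400}$. This contradiction completes the proof.
\end{proof}

\begin{remark}
\label{rsharp}
The exponents in Theorem~\ref{thtwo} cannot be improved. For ${x=s_n}$ we have ${|x|\sim Ad_x^{-3/2}}$. For ${x=j[a,1,a]}$ we have ${d_x=4a^2-1}$ and ${|x-1728|=O(a^{-2})}$, because ${j'(i)=0}$.

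For the third bound, let ${n=3a+1}$ and ${k\ge1}$, and take
$$
y=s_n,\qquad x=j[ka+1,\ k(a-1)+1,\ ka+1].
$$
This form is primitive, with ${\nu=kn+3}$ and ${\xi=k\omega}$. By Proposition~\ref{pT},~\eqref{enuxi} and~\eqref{eW},
$$
|x-y|\sim C\int_n^{n+3/k}\psi(r)\,dr\sim\frac{9C}{kn^4}\sim Cd_x^{-1/2}d_y^{-3/2}
$$
as ${n\to\infty}$, uniformly in~$k$. Since ${d_x/d_y\sim k^2}$, the third bound has the right order of magnitude whatever the relative size of the two discriminants.
\end{remark}

\end{document}
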